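\documentclass{article}

\usepackage{amsmath, amssymb, amsfonts, amsthm}
\usepackage{url}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{Lines, Vector Fields, Planes and Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that among $n$ points of $\mathbb{R}^3$ no three lie on a line and at most $n-k$ lie on a plane.
For all $n\geqslant14k$ we find the least number of planes that the points can determine.
When $k\geqslant3$ it is $2+k\binom{n-k}{2}-\binom{k}{2}\lfloor\frac{n-k}{2}\rfloor$.
Purdy and Smith proved a slightly smaller lower bound for $n\geqslant54k^2+\frac92k$.
The constant $14$ cannot be replaced by $13$, even for their bound.
The main tool is an inequality for real line arrangements, obtained by applying the
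Poincar\'e--Hopf theorem to a polynomial vector field tangent to every line.
We also show that the sharp Purdy--Smith bound for spheres, proved by them for $n\geqslant883$, holds for $n\geqslant26$.
\end{abstract}

\section{Introduction}

In 1958, Kelly and Moser \cite{KM58} showed that $n$ points in the plane, at most $n-k$ of them collinear,
determine at least $kn-\frac12(3k+2)(k-1)$ lines, provided that $n$ is at least a certain quadratic function of $k$.
The corresponding question in space is most natural for sets with no three points on a line.
Erd\H{o}s and Purdy \cite{EP77} proved that a noncoplanar set of this kind determines at least $1+\binom{n-1}{2}$ planes
once $n\geqslant552$. Purdy and Smith \cite[Theorem 3.11]{PS10} then found the analog of the Kelly--Moser theorem:
if at most $n-k$ of the points are coplanar and $n\geqslant54k^2+\frac92k$, then there are at least
\begin{equation}
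\label{eqn:f}
f(k)=1+k\binom{n-k}{2}-\binom{k}{2}\frac{n-k}{2}=1+\frac{k(n-k)(2n-3k-1)}{4}
\end{equation}
planes. Inspired by Elliott's theorem on circles \cite{Ell67}, they deduced a sharp lower bound for the number of
spheres determined by $n\geqslant883$ points.

Later work on planes has mostly taken other directions.
Lund, Purdy and Smith \cite{LPS11} allowed collinear points and obtained a lower bound of order $nk^2$.
Ball \cite{Bal18}, and Lin and Swanepoel \cite{LS19}, described the large sets that have few three-point planes.
Closest to the present article is the recent solution of Erd\H{o}s's problem on the number of circles;
see Wang \cite{Wan26}, and Cambie, Paliy and Wrona \cite{CPW26}, who also describe the parallel work of others.
The proof in \cite{CPW26} gives an $i$-point line the weight $1/(i+1)$ and bounds the total weight
by the inequalities of Melchior \cite{Mel41} and Langer \cite{Lan03}. We borrow this weighting.
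When no plane contains much more than half of the points, the same two inequalities give about $n^3/36$ planes.
That would be enough to prove (\ref{eqn:f}) for $n\geqslant16k$.

In Section \ref{sec:lines} we prove an inequality for lines which does better by making further use of the topology of the real plane.
In Section \ref{sec:planes} it gives $4n^3/135$ in place of $n^3/36$, and from this we obtain our main result,
Theorem \ref{thm:main}: the exact minimum number of planes for every $k$ and every $n\geqslant14k$.
Prisms show that the bound (\ref{eqn:f}) fails for large $k$ when $n/k$ is near any fixed number between $2$ and $7+\sqrt{37}=13.08\ldots$.
Thus $14$ is the best integer constant. We have not determined the best real constant;
Section \ref{sec:conclusion} says what is missing.
In Section \ref{sec:spheres} we lower the threshold for spheres from $883$ to $26$.

\section{Lines Determined by Points in $\mathbb{R}^2$}
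\label{sec:lines}

Throughout this section, $Q$ is a noncollinear set of $N$ points in the real projective plane.
We write $t_i$ for the number of lines containing exactly $i\geqslant2$ of its points, and we put
\[
t=\sum_{i\geqslant2}t_i,\qquad r=1+\sum_{i\geqslant2}(i-1)t_i.
\]
Melchior's Inequality \cite{Mel41} states that
\begin{equation}
\label{eqn:melchior}
\sum_{i\geqslant2}(3-i)t_i\geqslant3.
\end{equation}
The dual of $Q$ is an arrangement of $N$ real lines in which $t_i$ points lie on exactly $i$ lines.
We call a point \emph{multiple} if it lies on three or more lines of an arrangement.

\subsection{Vector Fields Tangent to an Arrangement}

\begin{defn}
Let $\mathbf{x}=(x_1,x_2,x_3)$. A \emph{field of degree $d$} is a triple $X=(X_1,X_2,X_3)$ of real forms of degree $d$ in $\mathbf{x}$
such that the cross product $\mathbf{x}\times X$ is not identically zero.
It acts on polynomials by $X(\Phi)=\sum X_j\,\partial\Phi/\partial x_j$.
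A \emph{zero} of $X$ is a point of the complex projective plane at which $\mathbf{x}\times X$ vanishes.
The line with linear equation $\ell=0$ is \emph{invariant} if $\ell$ divides $X(\ell)$.
\end{defn}

Two distinct invariant lines always meet at a zero.
In the chart $x_3=1$, a field $X$ gives the plane vector field
\[
V=(X_1-x_1X_3,\;X_2-x_2X_3).
\]
The \emph{multiplicity} $\mu$ of an isolated zero is the intersection number there of the two components of $V$.
If the zero is real, it also has an \emph{index} $\iota$, the winding number of $V$ around it.
We have $|\iota|\leqslant\mu$, since a nearby regular value of $V$ has $\mu$ complex preimages near the zero,
and $\iota$ counts the real ones with signs.
A field of degree $d$ with finitely many zeros has $d^2+d+1$ of them, counted with multiplicity (see, e.g., \cite[Chapter 2]{Bru15}).

Playing the sum of the indices against the number of complex zeros is a classical device in the study of
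polynomial vector fields; compare \cite{Kho79}. It gives the first part of the next lemma.
The second part is well known \cite{AGL98}, and we include its short proof.

\begin{lem}
\label{lem:isolated}
Let $Y$ be a field of degree $d$ with finitely many zeros.
Any arrangement of real lines invariant under $Y$ has at most $1+\binom{d+1}{2}$ multiple points.
If $d\geqslant1$, it has at most $3d$ lines.
\end{lem}
\begin{proof}
The component of $Y$ tangent to the unit sphere is a vector field on that sphere, with two antipodal zeros for each real zero of $Y$.
Under central projection it becomes a nowhere vanishing multiple of $V$.
In two dimensions, reversing a vector field does not change its indices, so both antipodal zeros have the index $\iota$.
By the Poincar\'e--Hopf theorem, the indices of the real zeros of $Y$ add up to $1$. Hence,
\begin{equation}
\label{eqn:ph}
\sum_{\text{real zeros}}(\mu+\iota)\leqslant d^2+d+2,
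\end{equation}
and every term of the sum is nonnegative.

Take a multiple point as the origin of the chart. It is a zero of $V$.
The linear part of $V$ there has three distinct eigendirections, so it is a scalar matrix $\lambda I$, possibly with $\lambda=0$.
Add $\epsilon(x_1,x_2)$ to $V$, where $\epsilon$ is small and $\lambda+\epsilon\neq0$.
Near the origin, the zeros of the new field have total multiplicity $\mu$, and the real ones have total index $\iota$.
The origin itself is now a zero of multiplicity $1$ and index $+1$,
and at each other real zero the sum of multiplicity and index is nonnegative.
Thus $\mu+\iota\geqslant2$ at every multiple point, and (\ref{eqn:ph}) gives the first claim.

Now let $d\geqslant1$. Let $J$ be the determinant whose rows are $\mathbf{x}$, $Y$ and $(Y(Y_1),Y(Y_2),Y(Y_3))$. It is a form of degree $3d$.
If $\ell$ divides $Y(\ell)$, then it also divides $Y(Y(\ell))$, and so $J$ vanishes on the line $\ell=0$.
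It remains to show that $J$ is not identically zero.
If it were, the three coordinates of each complex trajectory of $Y$ would have zero Wronskian,
so the trajectory would project into a line.
Then a line would be invariant as soon as $Y$ were tangent to it at one point other than a zero.
Choose a line $\ell=0$ that is not invariant and contains no zero.
On this line the form $Y(\ell)$, of degree $d\geqslant1$, has a complex root, and $Y$ is tangent to the line there.
This is a contradiction.
\end{proof}

We must also allow fields that vanish along a curve.

\begin{lem}
\label{lem:field}
Suppose that $N$ real lines are invariant under a field $X$ of degree $d$.
Then they have at most $1+\binom{d+1}{2}$ multiple points.
Furthermore, either $N\leqslant3d$ or at least $N-d$ of the lines are concurrent.
\end{lem}
\begin{proof}
Let $D$, of degree $e$, be the greatest common divisor of the components of $\mathbf{x}\times X$.
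The vector $(\mathbf{x}\times X)/D$ is orthogonal to $\mathbf{x}$, so by the exactness of the Koszul complex it equals $\mathbf{x}\times Y$
for a field $Y$ of degree $d'=d-e$. This field has finitely many zeros, and $X-DY$ is a multiple of $\mathbf{x}$.
If one of our lines is not invariant under $Y$, then its equation divides $D$.
Let these exceptional lines be $\ell_1=0,\ldots,\ell_s=0$, so that $s\leqslant e$.

By Lemma \ref{lem:isolated}, the other $N-s$ lines have at most $1+\binom{d'+1}{2}$ multiple points.
We add the exceptional lines in order.
The field $Z=\ell_1\cdots\ell_{j-1}Y$ leaves invariant all of the lines that precede $\ell_j=0$, but not $\ell_j=0$ itself.
So $Z(\ell_j)$ restricts to a nonzero form of degree $d'+j-1$ on that line.
A new multiple point lies on two earlier lines. It is therefore a zero of $Z$, and a root of this form.
Thus the number of multiple points is at most
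\[
1+\binom{d'+1}{2}+\sum_{j=1}^{s}(d'+j-1)\leqslant1+\binom{d+1}{2}.
\]

If $d'\geqslant1$, then $N-e\leqslant3(d-e)$ by Lemma \ref{lem:isolated}, and so $N\leqslant3d$.
If $d'=0$, then $Y$ is a constant vector, and its $N-s\geqslant N-d$ invariant lines pass through the point that it represents.
\end{proof}

\subsection{Few Regions Force Many Two-Point Lines}

The number $r$ counts the regions of the dual arrangement. When it is small, a field of low degree is supplied by the following
theorem of du Plessis and Wall \cite[Theorem 3.2]{dPW99}.
We state it only for line arrangements, whose total Tjurina number is $\sum(i-1)^2t_i$.

\begin{thm}[du Plessis and Wall]
\label{thm:dpw}
Let $\Phi$ be the product of the equations of $N$ distinct lines, and let $d$ be the least degree of
a nonzero triple $X$ of forms with $X(\Phi)=0$. Then
\[
\sum_{i\geqslant2}(i-1)^2t_i\leqslant(N-1)(N-1-d)+d^2.
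\]
If $2d\geqslant N$, the right side may be decreased by $\binom{2d+2-N}{2}$.
\end{thm}

\begin{thm}
\label{thm:lines}
Suppose that at most $\frac{N+1}{2}$ points of $Q$ are collinear. Then either $r\geqslant\frac14(N+1)^2$, or there is an integer $d$
with $\frac N3\leqslant d\leqslant\frac N2-1$ such that
\[
r\geqslant(d+1)(N-d)\qquad\text{and}\qquad t_2\geqslant\frac12(d+1)(N-2d).
\]
\end{thm}
\begin{proof}
Apply Theorem \ref{thm:dpw} to the dual arrangement. As $\Phi$ is real, we may take $X$ to be real.
By Euler's identity, $X$ is not a multiple of $\mathbf{x}$, so it is a field.
Expanding $X(\Phi)=0$ by the product rule shows that each of the $N$ lines is invariant.

Counting pairs gives $\sum i(i-1)t_i=N(N-1)$, and so $\sum(i-1)^2t_i=N(N-1)-r+1$.
With $y=2d+1-N$, Theorem \ref{thm:dpw} becomes
\[
r\geqslant(d+1)(N-d)=\frac{(N+1)^2-y^2}{4},
\]
and $\binom{y+1}{2}$ may be added to this bound when $y\geqslant1$.
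Hence $r\geqslant\frac14(N+1)^2$ whenever $y\geqslant0$.

Assume that $y\leqslant-1$, i.e., $d\leqslant\frac N2-1$.
Then $N-d>\frac{N+1}{2}$, so no $N-d$ of the lines are concurrent.
Lemma \ref{lem:field} gives $d\geqslant\frac N3$ and $t-t_2\leqslant1+\binom{d+1}{2}$.
By (\ref{eqn:melchior}),
\[
2t=\sum_{i\geqslant2}(i-1)t_i+\sum_{i\geqslant2}(3-i)t_i\geqslant r+2.
\]
Therefore, $2t_2\geqslant r-d(d+1)\geqslant(d+1)(N-2d)$.
\end{proof}

We shall use this theorem through three linear inequalities.

\begin{cor}
\label{cor:weights}
If at most $\frac{N+1}{2}$ points of $Q$ are collinear, then
\begin{align}
\sum_{i\geqslant2}\frac{t_i}{i+1}&\geqslant\frac{4N(N+3)}{135}+\frac25,\label{eqn:w1}\\
r+\frac{t_2}{2}&\geqslant\frac{(N+1)^2}{4},\label{eqn:w2}
\end{align}
and, provided that $N\geqslant10$,
\begin{equation}
\label{eqn:w3}
\sum_{i\geqslant2}\frac{t_i}{\binom{i+2}{2}}\geqslant\frac{(N+1)^2}{80}+\frac{N}{65}+\frac15.
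\end{equation}
\end{cor}
\begin{proof}
For every integer $i\geqslant2$ we have
\[
\frac1{i+1}\geqslant\frac{8-i}{20}=\frac{i-1}{8}+\frac{7(3-i)}{40},\qquad
\frac1{\binom{i+2}{2}}\geqslant\frac{6-i}{30}=\frac{i-1}{20}+\frac{3-i}{12}.
\]
Both hold with equality at $i=3$ and $i=4$, and with a surplus of $\frac1{30}$ at $i=2$.
Multiplying by $t_i$, summing, and using (\ref{eqn:melchior}), we get
\begin{equation}
\label{eqn:reduce}
\sum_{i\geqslant2}\frac{t_i}{i+1}\geqslant\frac r8+\frac{t_2}{30}+\frac25,\qquad
\sum_{i\geqslant2}\frac{t_i}{\binom{i+2}{2}}\geqslant\frac r{20}+\frac{t_2}{30}+\frac15.
\end{equation}

\medskip\noindent Case 1: $r\geqslant\frac14(N+1)^2$.

Inequality (\ref{eqn:w2}) is immediate. Since $t_2\geqslant3$ by (\ref{eqn:melchior}), inequality (\ref{eqn:w1}) follows from
\[
\frac{(N+1)^2}{32}+\frac1{10}-\frac{4N(N+3)}{135}=\frac{7N^2-114N+567}{4320}>0.
\]
For (\ref{eqn:w3}) we use the theorem of Csima and Sawyer \cite{CS93} that $t_2\geqslant\frac{6N}{13}$ when $N\neq7$.

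\medskip\noindent Case 2: There is an integer $d$ as in Theorem \ref{thm:lines}.

Here $\frac r8+\frac{t_2}{30}\geqslant\psi(d)$, where $\psi(d)=\frac1{120}(d+1)(17N-19d)$.
We have $\psi(\frac N3)=\frac{4}{135}N(N+3)$, and
\[
120\left(\psi(d)-\psi\left(\tfrac N3\right)\right)=\left(d-\tfrac N3\right)\left(17N-19\left(d+1+\tfrac N3\right)\right)\geqslant0
\]
because $d+1\leqslant\frac N2$. This proves (\ref{eqn:w1}).

Next, $0\leqslant N-2d-1\leqslant d+1$, and so
\[
\frac{(N+1)^2}{4}-r\leqslant\frac{(N-2d-1)^2}{4}\leqslant\frac{(d+1)(N-2d)}{4}\leqslant\frac{t_2}{2}.
\]
This proves (\ref{eqn:w2}).

Finally, $\frac r{20}+\frac{t_2}{30}\geqslant\frac1{60}(d+1)(4N-5d)$.
This is a concave function of $d$, with values $\frac7{540}N(N+3)$ at $d=\frac N3$ and $\frac1{240}N(3N+10)$ at $d=\frac N2-1$.
For $N\geqslant10$ the second value is the smaller, and it is at least $\frac1{80}(N+1)^2+\frac N{65}$.
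This proves (\ref{eqn:w3}).
\end{proof}

\section{Planes Determined by Points in $\mathbb{R}^3$}
\label{sec:planes}

In this section, $S$ is a noncoplanar set of $n\geqslant5$ points of $\mathbb{R}^3$ with no three on a line.
We write $m_j$ for the number of planes containing exactly $j\geqslant3$ of its points, and $m=\sum m_j$.
The function $f$ is given by the right side of (\ref{eqn:f}), for real arguments as well as integers.

Projecting the rest of $S$ from a point $p\in S$ gives a noncollinear set of $N=n-1$ distinct points in a plane.
Its $i$-point lines correspond to the $(i+1)$-point planes through $p$.
When we sum over $p$, each $j$-point plane is counted $j$ times.
For example, (\ref{eqn:melchior}) gives the inequality \cite[Theorem 3.5]{PS10}
\begin{equation}
\label{eqn:melchior3}
\sum_{j\geqslant3}j(4-j)m_j\geqslant3n.
\end{equation}

\subsection{Sets with No Large Plane}

\begin{thm}
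\label{thm:cubic}
If at most $\frac n2+1$ points of $S$ are coplanar, then
\[
m\geqslant g(n)\buildrel\rm def\over=\frac{4n^3+4n^2+46n}{135}.
\]
Under the same hypothesis,
\begin{equation}
\label{eqn:32}
m\geqslant\frac{n^3}{32}-\frac13(m_5+m_6+\cdots+m_{11}).
\end{equation}
\end{thm}
\begin{proof}
Each projection has at most $\frac n2=\frac{N+1}{2}$ collinear points, so Corollary \ref{cor:weights} applies to it.
Summed over the $n$ projections, the left side of (\ref{eqn:w1}) becomes $m$ and the right side becomes $g(n)$.

Summing (\ref{eqn:w2}) in the same way gives
\begin{equation}
\label{eqn:regions3}
n+\frac32m_3+\sum_{j\geqslant3}j(j-2)m_j\geqslant\frac{n^3}{4}.
\end{equation}
We add $\frac76$ times (\ref{eqn:melchior3}) to this. The result is
\[
8m+\frac16\sum_{j\geqslant5}(j-4)(12-j)m_j\geqslant\frac{n^3}{4}+\frac{5n}{2}.
\]
The product $(j-4)(12-j)$ is at most $16$, and it is not positive for $j\geqslant12$. Thus (\ref{eqn:32}) follows.
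\end{proof}

The vertices of a cube determine $20=\lceil g(8)\rceil$ planes. For large $n$, the fewest planes that we know come from prisms,
which also play a central part in \cite{Bal18,LS19}.

\begin{lem}
\label{lem:prism}
For every $n\geqslant7$ there is a set $S$, with at most $\lceil n/2\rceil$ points coplanar, for which $m\leqslant n^3/32+O(n^2)$.
\end{lem}
\begin{proof}
Take the vertices of a right prism over a regular $u$-gon, where $u=\lceil n/2\rceil$, and delete one vertex if $n$ is odd.
A determined plane other than the two bases contains a chord of one base and a vertex of the other.
The chords have $u$ directions. In each of these directions, the vertices of a base are covered by at most $\frac u2+1$ parallel lines.
Hence $m\leqslant2+u(\frac u2+1)^2$.
\end{proof}

\subsection{Sets with a Large Plane}

\begin{defn}
Let
\[
F(n,k)=\varepsilon+k\binom{n-k}{2}-\binom k2\left\lfloor\frac{n-k}{2}\right\rfloor,
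\]
where $\varepsilon=1$ if $k=1$, or if $k=2$ and $n$ is even, and $\varepsilon=2$ otherwise.
\end{defn}

Comparing with (\ref{eqn:f}), we see that
\begin{equation}
\label{eqn:Ff}
f(k)\leqslant F(n,k)\leqslant f(k)+1+\frac{k(k-1)}{4}.
\end{equation}
The next lemma adds at most one plane to the count made in the proof of \cite[Lemma 3.9]{PS10}.
The lemma after it shows that nothing more can be added.

\begin{lem}
\label{lem:large}
If some plane contains exactly $n-k\geqslant3$ points of $S$, then $m\geqslant F(n,k)$.
\end{lem}
\begin{proof}
Let $A$ be the set of $a=n-k$ points on the plane, and let $B=S\setminus A$.
Any other plane contains at most two points of $A$.
For $p\in B$, let $\sigma_p$ be the set of $\binom a2$ planes through $p$ and two points of $A$.
The planes through two given points $p,q\in B$ divide $A$ into classes of size one or two,
so $|\sigma_p\cap\sigma_q|\leqslant\lfloor a/2\rfloor$. By the Inclusion-Exclusion Principle,
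\begin{equation}
\label{eqn:bonferroni}
\Bigl|\bigcup_{p\in B}\sigma_p\Bigr|\geqslant k\binom a2-\binom k2\left\lfloor\frac a2\right\rfloor,
\end{equation}
and the inequality is strict if some plane belongs to three of the sets.
The plane of $A$ is not in the union, and this settles the cases in which $\varepsilon=1$.

If $k=2$ and $a$ is odd, one of the classes above has size one, and it gives a further plane.
If $k\geqslant3$, consider the plane through three points of $B$.
Either it contains two points of $A$, and (\ref{eqn:bonferroni}) is strict, or it is a further plane.
\end{proof}

\begin{lem}
\label{lem:construction}
If $n\geqslant3k+2$, there is a set $S$ with $m=F(n,k)$ whose largest coplanar subset has $n-k$ points.
\end{lem}
\begin{proof}
Let $b=\lfloor\frac{n-k}{2}\rfloor$, so that $b>k$.
On a circle in the plane $z=0$, let $A$ consist of the $2b$ points at angles $\pi j/b$.
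On a vertical translate of this circle in the plane $z=1$, let $B$ consist of the $k$ points at angles
$\frac{\pi}{2b}+\frac{2\pi i}{b}$, for $1\leqslant i\leqslant k$.
If $n-k$ is odd, add to $A$ a horizontal point at infinity whose direction is not that of any chord of $A$ or of $B$.
A projective transformation will return all $n$ points to $\mathbb{R}^3$. No three of them are collinear.

The direction of a chord is determined by the sum, modulo $2\pi$, of the angles of its ends.
For a chord of $B$ this sum is an odd multiple of $\pi/b$.
Hence the chords of $A$ parallel to it divide the $2b$ finite points of $A$ into $b$ pairs.
It follows that $|\sigma_p\cap\sigma_q|=b$ for all distinct $p,q\in B$.
The only plane that can contain three points of $B$ is $z=1$, so (\ref{eqn:bonferroni}) holds with equality.
It also follows that the only determined planes outside the union are $z=0$ and possibly $z=1$.
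The latter is determined exactly when $k\geqslant3$, or when $k=2$ and the point at infinity is present.
Thus $m=F(n,k)$.
The plane $z=1$ contains at most $k+1$ points, and a plane that is not horizontal contains at most four.
\end{proof}

\subsection{Total Number of Determined Planes}

We first give a bound that needs no relation between $n$ and $k$.

\begin{thm}
\label{thm:min}
Let $k\geqslant1$ be real. If at most $n-k$ points of $S$ are coplanar, then $m\geqslant\min\{f(k),g(n)\}$.
\end{thm}
\begin{proof}
Let the largest coplanar subset of $S$ have $n-x$ points. If $n-x\leqslant\frac n2+1$, we apply Theorem \ref{thm:cubic}.
Otherwise $k\leqslant x\leqslant\frac{n-3}{2}$, and $m\geqslant f(x)$ by Lemma \ref{lem:large}.
On this interval $f''(x)=\frac12(9x+1-5n)$ is negative, so $f(x)\geqslant\min\{f(k),f(\frac{n-3}{2})\}$. Finally,
\[
f\left(\frac{n-3}{2}\right)-g(n)=1+\frac{(n^2-9)(n+7)}{32}-g(n)=\frac{7n^3+817n^2-2687n-4185}{4320},
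\]
which is positive for $n\geqslant5$.
\end{proof}

We can now prove the main result.

\begin{thm}
\label{thm:main}
Let $k\geqslant1$ and $n\geqslant14k$ be integers.
Among all sets of $n$ points in $\mathbb{R}^3$ with no three collinear and at most $n-k$ coplanar,
the least number of determined planes is exactly $F(n,k)$.
Every set attaining this minimum has $n-k$ coplanar points.

On the other hand, fix $c$ with $2<c<7+\sqrt{37}$, for instance $c=13$.
If $k$ is sufficiently large and $n=\lceil ck\rceil$, then some such set determines fewer than $f(k)$ planes.
\end{thm}
\begin{proof}
Lemma \ref{lem:construction} shows that $F(n,k)$ is attained. For the lower bound there are two cases.

\medskip\noindent Case 1: Some plane contains $n-k$ points.

Then $m\geqslant F(n,k)$ by Lemma \ref{lem:large}.

\medskip\noindent Case 2: At most $n-k-1$ points are coplanar.

By Theorem \ref{thm:min}, it is enough to show that both $f(k+1)$ and $g(n)$ exceed $F(n,k)$.
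For $k\leqslant x\leqslant k+1$ we have $x\leqslant n/7$. Since $n\geqslant14$,
\[
f'(x)=\frac94x^2+\frac12x+\frac n4(2n-1-10x)\geqslant\frac n4\left(\frac{4n}{7}-1\right)\geqslant\frac{n^2}{8}>1+\frac{k(k-1)}{4}.
\]
Thus $f(k+1)>F(n,k)$ by (\ref{eqn:Ff}). Again by (\ref{eqn:Ff}),
\[
F(n,k)\leqslant\frac{k(n-k)(2n-3k)}{4}+2-\frac{k(n-2k+1)}{4}<\frac{k(n-k)(2n-3k)}{4}.
\]
The last expression increases with $k$ for $0\leqslant k\leqslant n/14$. Since $325\cdot135=43875<43904=4\cdot10976$, we get
\[
F(n,k)<\frac{325}{10976}\,n^3<\frac{4}{135}\,n^3<g(n).
\]
So $m>F(n,k)$ in this case.

\medskip
For the last statement, let $n=\lceil ck\rceil$ and let $k$ tend to infinity. Then
\[
\frac{f(k)}{n^3}\longrightarrow\frac{(c-1)(2c-3)}{4c^3}=\frac1{32}-\frac{(c-2)(c^2-14c+12)}{32c^3}.
\]
The limit is greater than $\frac1{32}$ when $2<c<7+\sqrt{37}$.
The sets of Lemma \ref{lem:prism} have at most $\lceil n/2\rceil\leqslant n-k$ coplanar points, and they are the required examples.
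\end{proof}

\subsection{Planes Determined by At Most Four Points}

The bound below was proved in \cite[Theorem 3.13]{PS10} for $n\geqslant(184+\frac8{25})k^2+4k$. It too holds in a linear range.

\begin{thm}
If at most $n-k$ points of $S$ are coplanar and $n\geqslant24k$, then
\[
m_3+m_4\geqslant k\binom{n-k}{2}-(n-k)\binom k2.
\]
\end{thm}
\begin{proof}
The right side is $\phi(k)$, where $\phi(x)=\frac12x(n-x)(n-2x)$.
We have $\phi(k)\leqslant\phi(\frac n{24})=\frac{253}{13824}n^3<\frac1{54}n^3$.
Let the largest coplanar subset have $n-x$ points.

If $x\leqslant n/3$, then $m_3\geqslant\phi(x)$ by \cite[Lemma 3.12]{PS10}.
The function $\phi$ is concave on $[0,\frac n2]$ and $\phi(\frac n3)=\frac1{27}n^3$, so $\phi(x)\geqslant\phi(k)$.

If $x>n/3$, then $m\geqslant\frac4{135}n^3$ by Theorem \ref{thm:min}, since $f(\frac n3)=1+\frac1{18}n^2(n-1)$.
By (\ref{eqn:melchior3}) we have $3m_3\geqslant5(m-m_3-m_4)$. Hence $m_3+m_4\geqslant\frac58m\geqslant\frac1{54}n^3$.
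\end{proof}

\subsection{Corollaries}

Purdy and Smith proved the two statements of the following corollary for $n\geqslant59$ and $n\geqslant225$, respectively.
Note that $S$ determines $\binom n2$ lines. The cube shows that both statements fail at $n=8$.

\begin{cor}
If $n\geqslant11$, then $m\geqslant1+\binom{n-1}{2}$.
If $n\geqslant14$ and no $n-1$ points of $S$ are coplanar, then $m\geqslant\binom n2$.
\end{cor}
\begin{proof}
We use Theorem \ref{thm:min} with $k=1$ and with $k=2$.
First, $f(1)=1+\binom{n-1}{2}$, and $g(n)\geqslant f(1)$ is equivalent to $8n^3-127n^2+497n-540\geqslant0$, which holds for $n\geqslant11$.
Second, $f(2)\geqslant\binom n2$ for $n\geqslant8$, and $g(n)\geqslant\binom n2$ is equivalent to $8n^2-127n+227\geqslant0$, which holds for $n\geqslant14$.
\end{proof}

\section{Spheres Determined by Points in $\mathbb{R}^3$}
\label{sec:spheres}

In this section, $S$ is a set of $n$ points of $\mathbb{R}^3$ with no three on a line and no four on a circle,
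and $S$ lies on no single sphere or plane.
Let $s$ be the number of spheres containing four or more points of $S$.
As in \cite{PS10}, let $t_3^{orchard}(n)$ be the greatest number of three-point lines among $n$ points in the plane with no four collinear. Then
\begin{equation}
\label{eqn:orchard}
\left\lfloor\frac{n(n-3)}{6}\right\rfloor+1\leqslant t_3^{orchard}(n)\leqslant\frac13\binom n2.
\end{equation}
The upper bound comes from counting pairs. The lower bound is due to Burr, Gr\"unbaum and Sloane \cite{BGS74},
and Green and Tao \cite{GT13} showed that it is exact for large $n$.

We identify $p\in\mathbb{R}^3$ with the point $(1:p:\|p\|^2)$ of real projective $4$-space, and we put $\omega=(0:0:0:0:1)$.
Planes are then cut out by hyperplanes through $\omega$, and spheres by hyperplanes that miss $\omega$.
Our hypotheses imply that any four points of $S\cup\{\omega\}$ are projectively independent.
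So $s$ is the number of hyperplanes that are spanned by points of $S$ and miss $\omega$.

The first lemma combines the counts made in \cite[Section 4.3]{PS10}.

\begin{lem}
\label{lem:largesphere}
If a sphere or plane contains exactly $a=n-x\geqslant4$ points of $S$, then
\[
s\geqslant1+x\binom a3-\binom{x+1}{2}t_3^{orchard}(a).
\]
\end{lem}
\begin{proof}
Let $H$ be the corresponding hyperplane, and let $A=S\cap H$. Any other hyperplane contains at most three points of $A$.
For each point $p$ of $S\cup\{\omega\}$ off $H$, let $\sigma_p$ be the set of $\binom a3$ hyperplanes through $p$ and three points of $A$.
Projecting $A$ from the line through two such points $p$ and $q$ gives $a$ distinct points in a plane, no four collinear.
Hence $|\sigma_p\cap\sigma_q|\leqslant t_3^{orchard}(a)$.

By the Inclusion-Exclusion Principle, the $x$ sets $\sigma_p$ with $p\in S\setminus A$ contain
at least $x\binom a3-\binom x2t_3^{orchard}(a)$ hyperplanes in all.
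If $\omega\notin H$, we discard the at most $x\,t_3^{orchard}(a)$ of them that lie in $\sigma_\omega$, and we add $H$.
If $\omega\in H$, none of them contains $\omega$, and the bound obtained is at least as large.
\end{proof}

In the next lemma we apply one inequality both with and without the image of $\omega$,
as Melchior's Inequality is applied for circles in \cite{Wan26,CPW26}.

\begin{lem}
\label{lem:smallsphere}
If $n\geqslant12$ and no sphere or plane contains more than $\frac n2+1$ points of $S$, then
\[
s\geqslant\binom n2\left(\frac{n^2}{80}-0.069\,n+0.32\right).
\]
\end{lem}
\begin{proof}
Fix two points $p,q\in S$, and project from the line $pq$ onto a plane.
The rest of $S$ becomes a set $Q$ of $n-2$ points, and $\omega$ becomes a point $o\notin Q$.
Give an $i$-point line the weight $1/\binom{i+2}{2}$.
Let $W$ be the total weight of the lines determined by $Q$ that miss $o$.
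An $i$-point line of this kind corresponds to a sphere through $p$, $q$ and $i$ other points,
so the sum of $W$ over all pairs $\{p,q\}$ is $s$.

At most $\frac n2-1$ points of $Q$, and at most $\frac n2$ points of $Q\cup\{o\}$, are collinear.
Thus (\ref{eqn:w3}) applies to both sets. Denote its right side by $G(N)$.
Suppose that $j$ of the lines determined by $Q$ pass through $o$. In $Q$, each of them has weight at most $\frac16$.
In $Q\cup\{o\}$, each has weight at most $\frac1{10}$, and there are also at most $n-2-2j$ two-point lines through $o$. Therefore,
\[
W\geqslant G(n-2)-\frac j6,\qquad W\geqslant G(n-1)-\frac{n-2}{6}+\frac{7j}{30}.
\]
Adding $\frac7{12}$ of the first inequality to $\frac5{12}$ of the second eliminates $j$ and gives
\[
W\geqslant\frac{n^2}{80}-\left(\frac7{480}-\frac1{65}+\frac5{72}\right)n+\left(\frac7{960}-\frac{19}{780}+\frac15+\frac5{36}\right).
\]
The two numbers in parentheses are $0.0686\ldots$ and $0.3218\ldots$.
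\end{proof}

\begin{thm}
\label{thm:spheres}
If $n\geqslant26$, then $s\geqslant1+\binom{n-1}{3}-t_3^{orchard}(n-1)$.
\end{thm}

Purdy and Smith showed that this bound is attained \cite[Section 4.2]{PS10}.

\begin{proof}
Let $n-x$ be the greatest number of points of $S$ on a sphere or plane.

\medskip\noindent Case 1: $x=1$.

This is Lemma \ref{lem:largesphere}.

\medskip\noindent Case 2: $2\leqslant x\leqslant\frac{n-3}{2}$.

Lemma \ref{lem:largesphere} and (\ref{eqn:orchard}) give $s\geqslant1+\gamma(x)$, where
\[
\gamma(x)=\frac{x(n-x)(n-x-1)(2n-3x-5)}{12}.
\]
On our interval, $\gamma$ is a product of positive linear functions.
It is therefore log-concave, and it is smallest at an endpoint. Now,
\[
\gamma(2)=\frac{(n-2)(n-3)(2n-11)}{6},\qquad\gamma\left(\frac{n-3}{2}\right)=\frac{(n^2-1)(n^2-9)}{192}.
\]
The first is at least $\binom{n-1}{3}$ for $n\geqslant10$.
The second is at least $\binom{n-1}{3}$ when $n^2-28n+67\geqslant0$, and so for $n\geqslant26$.

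\medskip\noindent Case 3: $n-x\leqslant\frac n2+1$.

By (\ref{eqn:orchard}), the desired bound is at most
\[
\frac{(n-1)(n^2-6n+10)}{6}+1=\binom n2\left(\frac n3-2+\frac{10}{3n}+\frac{2}{n(n-1)}\right)\leqslant\binom n2\left(\frac n3-1.86\right).
\]
By Lemma \ref{lem:smallsphere}, it suffices to check that $\frac{n^2}{80}-(0.069+\frac13)n+2.18\geqslant0$.
The left side is greater than $0.16$ at $n=26$, and it is increasing from there on.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

Consider the infimum of the constants $c$ such that the bound (\ref{eqn:f}) holds whenever $n\geqslant ck$ and $n$ is large.
By Theorem \ref{thm:main}, it lies between $7+\sqrt{37}$ and $14$. We expect the lower value to be correct, but we have not proved this.
The proof of Theorem \ref{thm:main} would give it if $g(n)$ could be replaced by $(\frac1{32}-o(1))n^3$ in Theorem \ref{thm:cubic},
that is, if prisms are asymptotically optimal.
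A positive answer to either of the following questions would suffice.
\begin{itemize}
\item Is $m_5+m_6+\cdots+m_{11}=o(n^3)$ whenever no three points are collinear?
This would be enough by (\ref{eqn:32}).
A recent preprint \cite{CT26} proves that planar sets with boundedly many points on a line have $o(n^2)$ collinear quadruples.
It does not apply directly, because our projections may contain long lines.

\item Can (\ref{eqn:melchior3}) be supplemented by $m_3\geqslant\frac12\sum_{j\geqslant5}(j-1)(j-4)m_j$?
Together with (\ref{eqn:regions3}), this would give $8m\geqslant\frac14n^3-n$.
\end{itemize}
We also do not know whether Theorem \ref{thm:spheres} holds for every $n$ from $5$ to $25$.

\end{document}
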